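\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[american]{babel}

\title[The asymptotic formula for the Davenport constant]{The exact range of the asymptotic formula \linebreak for the Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-sum sequences, Davenport constant, finite Abelian groups, lattice coverings, log canonical thresholds}
\subjclass[2020]{11B30, 11B75, 11H31, 14F18, 20K01}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
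\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\begin{abstract}
We show that, as $n$ tends to infinity, the Davenport constant of $L \oplus C^r_n$ is asymptotic to $rn$ if and only if $\D^*(L)=o(rn)$. The integer $r$ and the finite Abelian group $L$, of exponent dividing $n$, may depend on $n$ in any way. We also prove that $\D(C^r_n) \le rn+(1+o(1))rn/\log n$ uniformly in $r$.
\end{abstract}

\maketitle

Throughout this note, $G$ is a finite Abelian group and $C_n$ is a cyclic group with $n$ elements. If $G$ is non-trivial, we write $G \simeq C_{n_1} \oplus \cdots \oplus C_{n_\ell}$ with $1<n_1 \mid \cdots \mid n_\ell$, so that $G$ has rank $\ell$ and exponent $\exp(G)=n_\ell$. We put $\D^*(G)=1+\sum_{i=1}^{\ell}(n_i-1)$, which is $1$ for the trivial group.

\medskip
The Davenport constant $\D(G)$ is the least $t$ such that any $t$ elements of $G$, repetitions allowed, include a non-empty subsequence with sum zero. We refer to \cite{GaoGero06,GeroKoch05} for its history and its role in factorization theory. The classical estimates, the second of which is due to van Emde Boas and Kruyswijk \cite{EBK69}, are
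\begin{equation}
\label{classical}
\D^*(G) \le \D(G) \le \exp(G)\left(1+\log\frac{|G|}{\exp(G)}\right).
\end{equation}
The first is an equality for $p$-groups and in rank at most two \cite{Olson69}. On the other hand, $\D(G)-\D^*(G)$ can be arbitrarily large in a fixed rank \cite{Wang26}.

\medskip
For $G=C^r_n$, the two sides of (\ref{classical}) differ by a factor of about $\log n$. Girard \cite{Girard18} closed this gap in fixed rank. He proved that $\D(C^r_n)\sim rn$ when $r$ is fixed and $n$ tends to infinity, and more generally that $\D(L\oplus C^r_n)\sim rn$ for every fixed group $L$, along the multiples $n$ of $\exp(L)$. For $C^r_n$ the error term is $O_r(n/\log n)$, see also \cite{Han18}. Recently, Gao, Geroldinger, Wang and Zeng \cite{GGWZ26} showed that $\D(C^r_n)=r(n-1)+1$ once $n$ exceeds a non-explicit function of $r$. They also showed that this equality, conjectured since 1969, fails for all large $r$ whenever $n$ has two distinct prime divisors.

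\medskip
These upper bounds need $r$ and $L$ to be small compared with $n$. Our purpose is to remove both restrictions, and to determine exactly when Girard's formula holds.

\begin{theorem}
\label{range}
Let $n$ tend to infinity along any sequence. Let the integer $r \ge 1$ and the finite Abelian group $L$, with $\exp(L) \mid n$, vary arbitrarily along this sequence. Then
$$\D(L\oplus C^r_n) \sim rn \quad\text{if and only if}\quad \D^*(L)=o(rn).$$
\end{theorem}

For instance, $L$ may be $C_2^s$ with $s=o(rn)$, in which case $L$ can be far larger than $C^r_n$ in both rank and order. Our second result gives an explicit error term. It saves a factor $\log n$ in (\ref{classical}).

\begin{theorem}
\label{second order}
For every finite Abelian group $G$ of exponent $n\ge 2$,
\begin{equation}
\label{order bound}
\D(G) \le \left(1+\frac{1+o(1)}{\log n}\right)\frac{n\log|G|}{\log n},
\end{equation}
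where $o(1)$ depends on $n$ only and tends to $0$ as $n\to\infty$. In particular, uniformly in $r \ge 1$,
$$r(n-1)+1 \le \D(C^r_n) \le rn+(1+o(1))\frac{rn}{\log n}.$$
\end{theorem}

Both theorems will be reached through a second invariant. Call a non-empty sequence \emph{complete} if its subsequence sums, the empty one included, fill the subgroup it generates. Let $\gamma(G)$ be the least $t$ such that every sequence of $t$ elements of $G$ has a complete subsequence. For $G=C_p^r$ with $p$ prime, this notion is closely related to the additive basis conjecture, for which see \cite{Keevash26}. We shall see that (\ref{order bound}) holds for $\gamma(G)$ too, and that for $\gamma(G)$ its second term has the right order of magnitude. We make no such claim for $\D(C^r_n)$.

\medskip
Given an integer $n\ge 2$ and $0<\eps\le 1$, we set
$$K=\eps e^{1/\eps}\ge e \qquad\text{and}\qquad \psi(s)=\int_0^s \min\left(K,\frac{\eps n}{t}\right)dt \quad (0<s\le n).$$
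The function $u\mapsto\psi(e^u)$ is increasing and convex, and
\begin{equation}
\label{psi}
\psi(1)\le K,\qquad \psi(s)-\psi(1)\le K(s-1) \ \ (s\ge 1),\qquad \psi(n)=(1+\eps)n.
\end{equation}
Here is the technical result from which everything else follows.

\begin{theorem}
\label{master}
Let $G \simeq C_{n_1} \oplus \cdots \oplus C_{n_\ell}$, with $1<n_1\mid\cdots\mid n_\ell=n$. For all $0<\eps\le 1$ and $0<\delta<1$,
$$(1-\delta)\max\left(\D(G),\gamma(G)\right) \le \sum_{i=1}^{\ell}\left(\psi(n_i)-\psi(1)\right)+\frac{20K}{\delta^2}\log|G|.$$
\end{theorem}

The proof first represents a given element of $G$ with real coefficients (Lemma~\ref{average}), and then rounds these coefficients to $0$ or $1$ (Lemma~\ref{round}). Both steps come from minimizing a finite-dimensional version of the $H$-functional of \cite{DS20,HanLi24}. The plan of minimizing such a functional and then perturbing the minimizer along its center is borrowed from work on Fujita's freeness conjecture \cite{Fujita26}. Algebraic geometry is also applied to lattice coverings in \cite{Flat26}.

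\medskip
We begin with the analytic tools. Let $\mathbf f=(f_j)$ be a finite family of non-zero complex Laurent polynomials, all regular at a point $z$. Let $R_z=R_z(\mathbf f)$ be the set of vectors $c\ge 0$ such that $\prod_j|f_j|^{-2\lambda c_j}$ is integrable near $z$ for all $0<\lambda<1$. This set is closed, stable under decreasing coordinates, and convex by H\"older's inequality. For a vector of weights $w\ge 0$, we put
$$a_z=a_z(w)=\sup_{c\in R_z}\langle c,w\rangle\in[0,\infty] \qquad\text{and}\qquad \varphi=\sum_{w_j>0}|f_j|^{1/w_j}.$$
For a locally bounded function $\rho\ge0$, let $\lct_z(\rho)$ be the supremum of the $a\ge 0$ such that $\rho^{-2a}$ is integrable near $z$, with $\lct_z(0)=0$. The next lemma gathers known facts.

\begin{lemma}
\label{facts}
\begin{enumerate}
\item[(i)] One has $a_z=\lct_z(\varphi)$. In particular, $a_z$ is finite if and only if all the $f_j$ of positive weight vanish at $z$.
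\item[(ii)] Let $\mathbf f^{(k)}\to\mathbf f$ uniformly near $z$, and let $z_k\to z$. If $c\in R_z(\mathbf f)$ and $0<\lambda<1$, then $\lambda c\in R_{z_k}(\mathbf f^{(k)})$ for large $k$.
\item[(iii)] The set $R_z$ contains a vector with positive entries, and $R_z\subseteq R_y$ for all $y$ near $z$.
\item[(iv)] If $a_z<a_y$ for all $y\ne z$ near $z$, then $\lct_z(\varphi+|\cdot-z|^N)=a_z$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near $z$ we have $\prod|f_j|^{c_j}=O(\varphi^{\langle c,w\rangle})$, so that $a_z\le\lct_z(\varphi)$. For the converse, we use the summation formula for multiplier ideals of Takagi and Jow--Miller \cite[Corollary 2]{JM08}:
$$\mathcal J\Big(\big(\textstyle\sum_j\mathfrak a_j\big)^{\alpha}\Big)=\displaystyle\sum_{\alpha_j\ge 0,\ \sum\alpha_j=\alpha}\mathcal J\Big(\textstyle\prod_j\mathfrak a_j^{\alpha_j}\Big).$$
Recall that a multiplier ideal is trivial at $z$ exactly when the corresponding function is integrable near $z$ \cite[Section 9.3.D]{Laz04}. If $w$ is rational, take $\mathfrak a_j=(f_j^{m/w_j})$ for $w_j>0$, with $m$ sufficiently divisible, and $\alpha=a/m$ with $0<a<\lct_z(\varphi)$. The left side is trivial at $z$, hence so is one of the summands. This gives $c\in R_z$ with $\langle c,w\rangle=a$. The general case follows by approximating $w$ from above by rational vectors with the same support, as $\lct_z(\varphi)$ is non-decreasing in $w$.

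(ii) For a single function, this is the semicontinuity theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK01}. Apply it to $\prod f_j^{mc'_j}$, where $c'$ is rational, $\sqrt\lambda\,c\le c'\le c$, and $mc'$ is integral.

(iii) Take a log resolution of $\prod f_j$. The preimage of a neighborhood of $z$ is covered by finitely many small polydiscs, centered over $z$, in which $f_j$ and the Jacobian are units times monomials $u^{p_j}$ and $u^{q-\one}$. Thus $R_z$ is defined by the inequalities $\sum c_jp_j\le q$ for these polydiscs. For $y$ near $z$, the set $R_y$ is defined by some of their coordinates.

(iv) In such a polydisc, the substitution $|u_l|=e^{-t_l}$ shows that $\varphi^{-2a}$ has finite integral if and only if $\langle q,t\rangle>a\min_{w_j>0}\langle p_j,t\rangle/w_j$ for all non-zero $t\ge0$. So, in one of the polydiscs, there is $t\ge 0$ for which this minimum is $1$ and $\langle q,t\rangle=a_z$. The same $t$ shows that $a_y\le a_z$ on the image of the stratum $\{u_l=0 \text{ whenever } t_l>0\}$. This stratum is therefore mapped to $z$, and $|\cdot-z|=O(\sum_{t_l>0}|u_l|)$. If $Nt_l\ge1$ whenever $t_l>0$, the same $t$ shows that $\lct_z(\varphi+|\cdot-z|^N)\le a_z$. The reverse inequality is clear.
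\end{proof}

The link with lattice coverings is the following form of Nadel's vanishing theorem. We write $\Newt(f)$ for the convex hull of the exponents of $f$, and $\one=(1,\dots,1)$.

\begin{lemma}
\label{cover}
Suppose that $a_\one<a_y$ for all $y\ne\one$ in $(\C^*)^m$. If $c\in R_\one$ and $\langle c,w\rangle=a_\one$, then $P=\sum_j c_j\Newt(f_j)$ satisfies $P+\Z^m=\R^m$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Put $a=a_\one$ and $\Theta=\prod|f_j|^{c_j}$. By Lemma~\ref{facts}(iii), there is a smooth function $\chi$, equal to $1$ near $\one$, with compact support on which $c\in R_y$. By compactness, $\varphi^{-2a'}$ is integrable on the support of $\bar\partial\chi$ for some $a'>a$.

Given $0<\eta<1$, choose $\lambda\in(1-\eta,1)$ with $(1-\eta)\lambda a+\eta a'>a$, and set $W=\Theta^{(1-\eta)\lambda}\varphi^{\eta a'}$. By H\"older's inequality, $W^{-2}$ is integrable on the support of $\bar\partial\chi$. It is not integrable near $\one$, because $\Theta=O(\varphi^a)$ there. Now fix $u\in\R^m$, write $\xi=(\log|z_1|,\dots,\log|z_m|)$, and put
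$$p=\log W-\langle u,\xi\rangle+\eta\sqrt{1+|\xi|^2}.$$
If $h_P$ is the support function of $P$, then $p\le h_P(\xi)-\langle u,\xi\rangle+C\eta|\xi|+O(1)$, with $C$ independent of $\eta$.

The weight $p$ is the sum of a plurisubharmonic function and of a smooth strictly plurisubharmonic one. For such a weight on a pseudoconvex domain, H\"ormander's theorem \cite[Theorem 2.2.1$'$]{Hor65} shows that every compactly supported $\bar\partial$-closed $(0,1)$-form in $L^2(e^{-2p})$ equals $\bar\partial h$ for some $h\in L^2(e^{-2p})$. On $(\C^*)^m$ we may use Haar measure, since this changes $p$ by a pluriharmonic term.

Solve $\bar\partial h=\bar\partial\chi$ in this way. Then $h$ is holomorphic near $\one$, and $h(\one)=0$ since $W^{-2}$ is not integrable there. So $\chi-h$ is a non-zero holomorphic function on $(\C^*)^m$. Let $z^x$ occur in its Laurent expansion. Parseval's formula gives
$$\int_{\R^m}\exp\left(2\langle x+u,\xi\rangle-2h_P(\xi)-2C\eta|\xi|\right)d\xi<\infty.$$
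The exponent is continuous and positively homogeneous, hence nowhere positive. This means that $x+u$ lies within $C\eta$ of $P$. As $P+\Z^m$ is closed and $\eta$ is arbitrary, $u\in P+\Z^m$.
\end{proof}

We now define the functional. Its data are a lattice $\Gamma$, a sublattice $\Lambda$ of finite index, finitely many finite non-empty sets $A_\alpha\subset\Gamma$ with coefficients $\mu_\alpha>0$, and finitely many non-zero vectors $\lambda_i\in\Lambda$, possibly none, with coefficients $\omega_i>0$. We work on the torus $\T=\mathrm{Hom}(\Gamma,\C^*)$, with identity $\one$. Let $U(A)$ be the span of the monomials $z^x$, $x\in A$. A Laurent polynomial is \emph{homogeneous} if its exponents lie in a single coset of $\Lambda$.

A \emph{weighted family} consists of a homogeneous basis $\mathcal B_\alpha$ of each $U(A_\alpha)$, of the binomials $b_i=z^{\lambda_i}-1$, and of a weight $w_f\ge0$ for each member $f$ of this list. Its \emph{filtrations} are formed by the spans of $\{f\in\mathcal B_\alpha: w_f\ge t\}$. An element of such a span is locally $O(\varphi^t)$. Hence, by Lemma~\ref{facts}(i), $a_z$ depends only on the filtrations and on the weights of the binomials. The same is true of
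$$\Phi=\sum_\alpha\mu_\alpha\log F_\alpha+\sum_i\omega_ie^{-w_{b_i}}+a_\one,\qquad\text{where}\quad F_\alpha=\sum_{f\in\mathcal B_\alpha}e^{-w_f}.$$
Finally, let $c$ be the opposite of the gradient of $\Phi-a_\one$ with respect to $w$:
$$c_f=\mu_\alpha e^{-w_f}/F_\alpha\quad(f\in\mathcal B_\alpha),\qquad c_{b_i}=\omega_ie^{-w_{b_i}}.$$

\begin{lemma}
\label{min}
\begin{enumerate}
\item[(i)] For fixed bases, $\Phi$ attains its minimum in $w$. At such a minimum, $c\in R_\one$ and $\langle c,w\rangle=a_\one$.
\item[(ii)] $\Phi$ attains its minimum over all weighted families. All minimizers have the same filtrations and the same weights on the binomials.
\item[(iii)] There is a subgroup $\Lambda_0\subseteq\Lambda$, with real span $E$ and annihilator $Z\subseteq\T$, such that a minimizer satisfies $a_y=a_\one$ for $y\in Z$ and $a_y>a_\one$ for $y\notin Z$.
\item[(iv)] A minimizer can be chosen so that each basis element, and each binomial of positive weight, has its exponents in a single coset of $\Lambda_0$. If $P$ is the sum of $c_f\Newt(f)$ over these members $f$, then $P+\Lambda_0$ is a translate of $E$.
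\end{enumerate}
\end{lemma}

\begin{proof}
We first prove that both minima exist. If $\Phi$ is finite, each basis has an element of weight $0$, so that $\Phi\ge a_\one$. Take a minimizing sequence. When the bases vary, we orthonormalize them in each homogeneous component, by decreasing weights, which preserves the filtrations. We may thus assume that they converge to bases. By Lemma~\ref{facts}(ii) and (iii), a fixed positive vector eventually lies in $R_\one$, so the weights are bounded and may be assumed to converge. By Lemma~\ref{facts}(ii) again, $a_\one$ is lower semicontinuous, and the limit is a minimizer.

(i) The function $a_\one(\cdot)$ is sublinear. Comparing $w$ with $w+\eta u$, where $u\ge0$ and $\eta\to0^+$, we get $\langle c,u\rangle\le a_\one(u)$. Hence $c\in R_\one$ by separation. Comparing $w$ with $(1-\eta)w$, we get $\langle c,w\rangle\ge a_\one(w)$.

(ii) Two filtrations of a finite-dimensional space have a common adapted basis. So two minimizers can be written with the same homogeneous bases, and weights $w,w'$. Each term of $\Phi$ is convex in the weights, and must therefore be affine between $w$ and $w'$. It follows that $w-w'$ vanishes on the binomials and is constant on each $\mathcal B_\alpha$. This constant is $0$, because both $w$ and $w'$ have minimum $0$ on $\mathcal B_\alpha$.

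(iii) Let $Z$ be the set of $y\in\T$ at which all binomials of positive weight vanish, and such that $f(z)\mapsto f(yz)$ preserves the filtrations. It is an algebraic subgroup containing the annihilator of $\Lambda$, so it is the annihilator of a subgroup $\Lambda_0\subseteq\Lambda$. Clearly $a_y=a_\one$ on $Z$. Conversely, suppose that $a_y\le a_\one$. The binomials of positive weight then vanish at $y$, and so are invariant under $z\mapsto yz$. Replacing each basis element $f(z)$ by $f(yz)$ thus changes $\Phi$ by $a_y-a_\one\le 0$. By (ii), $y\in Z$.

(iv) Choose adapted bases made of eigenvectors of $Z$. Each member $f$ in question is then $z^{x_f}\tilde f$, where $\tilde f$ is a Laurent polynomial on the torus $\T/Z=\mathrm{Hom}(\Lambda_0,\C^*)$. Local integrability is not affected by monomial factors, nor by pulling back along the submersion $\T\to\T/Z$. By (i) and (iii), Lemma~\ref{cover} applies to the family of the $\tilde f$.
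\end{proof}

Our first application is the rounding step. Let $g_1,\dots,g_N\in G$ and $0<\delta<1$. For $I\subseteq\{1,\dots,N\}$, put $\Lambda_I=\{x\in\Z^I:\sum x_ig_i=0\}$.

\begin{lemma}
\label{round}
There are real numbers $\Psi(I)\le\log|G|$, with $\Psi(\varnothing)=0$, and rational subspaces $E_I\subseteq\R^I$, with the following properties.
\begin{enumerate}
\item[(i)] Every point of $E_I$ is within $1+\delta/2$ of $\Lambda_I$ in the maximum norm.
\item[(ii)] For $J\subseteq I$, the codimension $j$ of $E_I+\R^{I\setminus J}$ in $\R^I$ satisfies
$$\Psi(I)-\Psi(I\setminus J)\ge \delta^2j/18.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\theta=1/(2+\delta)$. We write $\Ent$ for Shannon entropy, and $\Ent(\theta)$ for that of the distribution $(\theta,1-\theta)$. Apply Lemma~\ref{min} to $\Gamma=\Z^I$, $\Lambda=\Lambda_I$, the single set $A=\{0,1\}^I$ with coefficient $1/\theta$, and no binomials. Put $E_I=E$ and
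$$\Phi_I=\min\left(\log F+\theta a_\one\right),\qquad \Psi(I)=\Phi_I-|I|\,\Ent(\theta),$$
with $\Phi_\varnothing=0$. By Lemma~\ref{min}(i), every homogeneous basis of $U(\{0,1\}^I)$ carries a probability vector $\pi$, namely $\theta c$, such that
\begin{equation}
\label{gibbs}
\pi/\theta\in R_\one\qquad\text{and}\qquad \Ent(\pi)=\log F+\langle\pi,w\rangle\ge\Phi_I.
\end{equation}

To bound $\Psi(I)$, take in each homogeneous component a basis adapted to the order of vanishing at $\one$. At most $\binom{|I|}{l}$ of its elements have order $l$. Give them the weight $tl$, where $e^{-t}=\theta/(1-\theta)$. Then $F\le|G|(1+e^{-t})^{|I|}$. Also $\varphi=O(|z-\one|^{1/t})$, so that $a_\one\le t|I|$. Since $\log(1+e^{-t})+\theta t=\Ent(\theta)$, we obtain $\Psi(I)\le\log|G|$.

(i) Take a minimizer as in Lemma~\ref{min}(iv), and let $x_f$ be an exponent of $f$. The class of $\sum c_fx_f$ modulo $E$ depends only on the filtration. The map $f(z)\mapsto z^\one f(1/z)$ preserves $\Phi$, hence this filtration, and changes $x_f$ into $\one-x_f$. So this class is that of $\one/(2\theta)$. Therefore $P-\one/(2\theta)$ lies in $E$ and covers $E$ modulo $\Lambda_0$. It remains to note that $P\subseteq[0,1/\theta]^I$.

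(ii) Put $I'=I\setminus J$, and $\deg x=\sum_{i\in J}2^ix_i$ for $x\in\{0,1\}^J$. For a non-zero $f\in U(\{0,1\}^I)$, let $z_J^{x(f)}p_f(z_{I'})$ be its part of largest degree. By Gaussian elimination in each homogeneous component, by decreasing weights, we find a minimizer whose leading parts are linearly independent. For each $x$, the $p_f$ with $x(f)=x$ then form a homogeneous basis of $U(\{0,1\}^{I'})$. Let $(\pi_f)_{x(f)=x}$ be the probability vector given by (\ref{gibbs}) for this basis.

The space $W=E^\perp\cap\R^J$ has dimension $j$, and $(e^{t\xi_i})_{i\in I}\in Z$ for all $\xi\in W$ and $t\in\R$. Let $\xi\in W$ satisfy $\xi_i\ne2^i$ for all $i\in J$. Such vectors are dense in $W$. Define $\beta\in\{0,1\}^J$ by $\beta_i=1$ if and only if $\xi_i>2^i$. Let $Q_\beta$ be the law of the vector obtained by flipping each coordinate of $\beta$ independently with probability $\theta$. We claim that
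\begin{equation}
\label{degenerate}
\sum_f Q_\beta(x(f))\,\pi_f\,w_f\le\theta a_\one.
\end{equation}
Indeed, substitute $z_i=e^{2^it}\zeta_i^{1-2\beta_i}$ for $i\in J$, and let $t\to+\infty$. The point $(e^{t\xi_i})$ tends to $(\zeta,z_{I'})=(0,\one)$, and
$$e^{-t\deg x(f)}\,\zeta^\beta f\longrightarrow p_f\prod_{i\in J}\zeta_i^{|x(f)_i-\beta_i|}.$$
Raise the moduli of these limits to the powers $c'_f=Q_\beta(x(f))\pi_f/\theta$. Their product is
$$\prod_{i\in J}|\zeta_i|\cdot\prod_{x}\Big(\prod_{x(f)=x}|p_f|^{\pi_f/\theta}\Big)^{Q_\beta(x)}.$$
By (\ref{gibbs}) and H\"older's inequality, $c'$ lies in $R_{(0,\one)}$ for the limit family. By Lemma~\ref{facts}(ii), for each $\lambda<1$ there is $y\in Z$ such that $\lambda c'\in R_y$ for the original family. Hence $\lambda\langle c',w\rangle\le a_y=a_\one$, which proves (\ref{degenerate}).

Now, $W$ projects bijectively onto some set of $j$ coordinates. We can therefore choose $\xi$ at random so that $\beta$ is uniformly distributed on these coordinates. The average $Q$ of the laws $Q_\beta$ then satisfies $\Ent(Q)\ge j\log2+(|J|-j)\Ent(\theta)$. Consider the probability vector $\pi'_f=Q(x(f))\pi_f$. By Jensen's inequality, (\ref{degenerate}) and (\ref{gibbs}),
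$$\Phi_I=\log F+\theta a_\one\ge\Ent(\pi')-\langle\pi',w\rangle+\theta a_\one\ge\Ent(\pi')\ge\Ent(Q)+\Phi_{I'}.$$
We conclude with $\log2-\Ent(\theta)\ge2(1/2-\theta)^2\ge\delta^2/18$.
\end{proof}

Our second application says that coverings by parallelepipeds can be averaged, at a cost that does not depend on the dimension. Let $\Lambda$ be a full lattice in a real vector space $V$, and let $(v_i)_{i\in I}$ be a finite spanning family with $nv_i\in\Lambda$. A \emph{frame} is an ordered subset $B\subseteq I$ indexing a basis of $V$, together with divisors $s_i=s_i(B)$ of $n$, for $i\in B$, such that
$$s_iv_i\in\Lambda+\mathrm{span}\,(v_l: l\text{ precedes }i\text{ in }B).$$
When all $s_i$ equal $n$ and $\eps\to0$, the next statement reduces to a covering lemma of \cite{GGWZ26}, proved there with Voronoi cells.

\begin{lemma}
\label{average}
If $(\mu_B)$ is a probability distribution on frames, then
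$$\Lambda+\sum_{i\in I}\Big[0,\sum_{B\ni i}\mu_B\,\psi(s_i(B))\Big]v_i=V.$$
\end{lemma}

\begin{proof}
We discard the frames with $\mu_B=0$. One has $\psi(s)=n\omega(s)+k(s)$, where
$$\omega(s)=\max\left(0,1-\eps\log(n/s)\right)\qquad\text{and}\qquad k(s)=\eps s\,e^{(1-\omega(s))/\eps}.$$
For positive integers $\mathbf m=(m_i)_{i\in B}$, set $A_B(\mathbf m)=\Lambda\cap\sum_{i\in B}[0,m_in)v_i$. Fix $\eta>0$ and a large integer $m$, and let $A_B=A_B(\mathbf m)$ with $m_i=\lceil(1+\eta)mk(s_i)/n\rceil$. We apply Lemma~\ref{min} to $\Gamma=\Lambda$, the sets $A_B$ with coefficients $\mu_B/m$, and the vectors $nv_i$ with coefficients $\omega_i=\sum_{B\ni i}\mu_B\omega(s_i(B))$, omitting those with $\omega_i=0$.

It suffices to prove that $E=V$ when $m$ is large. Indeed, $P$ is contained in $\sum_B(\mu_B/m)\,\mathrm{conv}(A_B)+\sum_i[0,n\omega_i]v_i$, and the lemma follows on letting $m\to\infty$, then $\eta\to0$. So assume that $j=\dim V/E\ge1$, and take a minimizer as in Lemma~\ref{min}(iv). We shall construct a weighted family with a smaller value of $\Phi$.

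\smallskip
\emph{Step 1: initial forms.} Choose a complement of $E$ in $V$, and write $u=u'+u''$ with $u''\in E$. Near $\one$ there are coordinates $(x,y)$, with $x\in\C^j$, such that $z^u=e^{\langle u',x\rangle+\langle u'',y\rangle}$. Here $y$ is a local coordinate system on $\T/Z$, and $\varphi$ is comparable to the function $\tilde\varphi(y)$ attached to the $\tilde f$. By Lemma~\ref{facts}(iv), there is $N$ such that $\rho(y)=\tilde\varphi(y)+|y|^N$ satisfies $\lct_0(\rho)=a_\one$.

For a holomorphic germ $h(y)$, let $\nu(h)=\sup\{t:h=O(\rho^t)\}$, which is finite unless $h=0$. If $E=0$, this is to be read as $\rho=0$ and $\nu(h)=0$ for $h\ne0$. A non-zero Laurent polynomial can be uniquely written as $f=\sum_{u'}e^{\langle u',x\rangle}h_{u'}(y)$. We put
$$\nu(f)=\min_{u'}\nu(h_{u'})\qquad\text{and}\qquad\ini(f)=\sum_{u'}e^{\langle u',x\rangle}[h_{u'}],$$
where $[h]$ is the class of $h$ in $\{\nu\ge t\}/\{\nu>t\}$ for $t=\nu(f)$. As $|y|\le\rho^{1/N}$, we have
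\begin{equation}
\label{shift}
\nu(z^uf)=\nu(f)\qquad\text{and}\qquad\ini(z^uf)=e^{\langle u',x\rangle}\ini(f).
\end{equation}
For a finite set $A\subset\Lambda$, let $\gr_tA$ be the space formed by $0$ and the $\ini(f)$ with $f\in U(A)$ and $\nu(f)=t$. Put
$$F(A)=\sum_te^{-t}\dim\gr_tA=\int_0^\infty e^{-t}\dim\left(U(A)/\{\nu\ge t\}\right)dt.$$
Since $\nu(f)\ge w_f$ on the basis $\mathcal B_B$, we have $F(A_B)\le F_B$.

By (\ref{shift}), $\{\nu\ge t\}$ is an ideal of the ring of Laurent polynomials. If $M$ is a finite-dimensional subspace of the quotient and $\zeta=z^{nv_i}$, the increments of $l\mapsto\dim(M+\zeta M+\dots+\zeta^{l-1}M)$ are non-increasing. Hence
\begin{equation}
\label{concave}
F(A_B(\mathbf m))/m_i\ \text{ is non-increasing in }m_i.
\end{equation}

\smallskip
\emph{Step 2: initial forms vanish to high order at $x=0$.} Fix a frame $B$. Let $B'$ be the set of $i\in B$ such that $v_i$ is not in the span of $E$ and of the preceding vectors of $B$. Then $|B'|=j$. Let $r_t$ be the dimension of the span of all the coefficients $[h_{u'}]$ of all the elements of $\gr_tA_B$. Each summand $e^{\langle u',x\rangle}h_{u'}$ of an element of $U(A_B)$ lies in $U(A_B)$. So $\gr_tA_B$ contains $r_t$ elements of the form $e^{\langle u',x\rangle}[h]$ whose classes $[h]$ are linearly independent.

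For $i\in B$, pick a vector of $\Lambda$ congruent to $s_iv_i$ modulo the span of the preceding vectors. Given an integer $q\ge1$, let $\mathcal D$ be the set of those integer combinations of these vectors whose coordinate on $v_i$ lies in $[0,qn)$ for $i\in B'$, and in $[0,s_i)$ for $i\notin B'$. Choosing the coefficients from last to first, we find $|\mathcal D|=\prod_{i\in B'}qn/s_i$. The last coordinate in which two points of $\mathcal D$ differ belongs to $B'$, so these points are distinct modulo $E$.

By (\ref{shift}), multiplication by the $z^u$, $u\in\mathcal D$, now gives $\dim\gr_t(A_B+\mathcal D)\ge r_t|\mathcal D|$. Moreover $A_B+\mathcal D\subseteq A_B(\mathbf m')$, where $m'_i=m_i+q$ for $i\in B'$ and $m'_i=m_i+1$ otherwise. Using (\ref{concave}) and letting $q\to\infty$, we obtain
\begin{equation}
\label{rank}
\sum_te^{-t}r_t\le F(A_B)\prod_{i\in B'}\frac{s_i}{nm_i}\prod_{i\in B\setminus B'}\left(1+\frac1{m_i}\right).
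\end{equation}

Choose in each $\gr_tA_B$ a basis adapted to the order of vanishing at $x=0$. At most $r_t\binom{l+j-1}{j-1}$ of its elements have order $l$. Lift these bases to a basis $\mathcal B'_B$ of $U(A_B)$, and write $\ord f$ for the order of $\ini(f)$. Let $o_B$ be the mean of $\ord f$ for the probabilities $e^{-\nu(f)}/F(A_B)$. With $\sigma=1/(\eps m)$, Jensen's inequality and (\ref{rank}) give
$$e^{-\sigma o_B}\le\frac{\sum_te^{-t}r_t}{(1-e^{-\sigma})^jF(A_B)}\le\frac{1+o(1)}{(1+\eta)^j}\prod_{i\in B'}e^{-(1-\omega(s_i))/\eps}.$$
Here $o(1)$ tends to $0$ as $m\to\infty$, independently of $E$. For large $m$ we deduce that $o_B/m>j-\sum_{i\in B'}\omega(s_i)$. Since $v_i\notin E$ for $i\in B'$, averaging over $B$ yields
\begin{equation}
\label{gain}
\sum_B\frac{\mu_B}{m}\,o_B+\sum_{v_i\notin E}\omega_i>j.
\end{equation}

\smallskip
\emph{Step 3: perturbation.} Let $\kappa>0$ be small. Give each $f\in\mathcal B'_B$ the weight $w'_f=\nu(f)+\kappa\ord f$. The binomials with $v_i\notin E$ had weight $0$, and we give them the weight $\kappa$. The other binomials keep their weights. Put $\rho'=\rho(y)+|x|^{1/\kappa}$.

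Every member $f$ of the new family is $O(\rho'^{\,\lambda w'_f})$ near $\one$, for all $0<\lambda<1$. For the binomials this is clear once $\kappa\le1/N$. For $f\in\mathcal B'_B$ with $\nu(f)=t$, write $f=\sum_l p_l(x)h_l(y)$, where $\nu(h_l)\ge t$ and the $h_l$ with $\nu(h_l)=t$ have independent classes. For these $l$ we have $p_l=O(|x|^{\ord f})$. For the others, $\nu(h_l)>w'_f$ when $\kappa$ is small.

By Lemma~\ref{facts}(i), the new value of $a_\one$ is thus at most $\lct_0(\rho')$. Integrating first over $|x|\le\rho(y)^\kappa$, or directly if $E=0$, we see that $\lct_0(\rho')\le a_\one+\kappa j$. As $F(A_B)\le F_B$, the new value of $\Phi$ minus the old one is at most
$$\kappa\Big(j-\sum_B\frac{\mu_B}{m}\,o_B-\sum_{v_i\notin E}\omega_i\Big)+O(\kappa^2).$$
By (\ref{gain}), this is negative for small $\kappa$, a contradiction.
\end{proof}

We can now return to sequences over $G$.

\begin{proof}[Proof of Theorem \ref{master}]
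For a group $H$ of exponent dividing $n$, let $\cost(H)$ be the maximum of $\sum_i(\psi(s_i)-\psi(1))$ over all chains of subgroups from $0$ to $H$ whose successive quotients are cyclic, of orders $s_i$. By concatenation,
\begin{equation}
\label{super}
\cost(H')+\cost(H/H')\le\cost(H)\qquad\text{for every subgroup }H'\subseteq H.
\end{equation}
We first check that $\cost(G)=\sum_{i}(\psi(n_i)-\psi(1))$. For every integer $M\ge1$ one has $|MH|\ge|MH'|\,|M(H/H')|$. So any chain in $G$ satisfies $\prod_i\max(1,s_i/M)\le|MG|$. Take $M=n_{\ell-l}$, with $n_i=1$ for $i\le0$. We find that the product of any $l$ of the $s_i$ is at most $n_\ell\cdots n_{\ell-l+1}$. Thus $(\log s_i)$ is weakly majorized by $(\log n_i)$. Our assertion follows, because $\psi(e^u)$ is convex and increasing.

Put $\Delta(G)=\cost(G)+18K\delta^{-2}\log|G|$. We claim that \emph{a sequence $g_1,\dots,g_N$ with $(1-\delta)N>\Delta(G)$ has a complete subsequence}. The proof will only use that $\exp(G)\mid n$.

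Let $G_I$ be the subgroup generated by the $g_i$, $i\in I$, and let $\Psi$ be given by Lemma~\ref{round}. Choose $\tau<1-\delta$ with $\tau N>\Delta(G)$, and then a minimal set $I$ such that
$$\tau|I|>\cost(G_I)+18K\delta^{-2}\Psi(I).$$
This set is not empty. Let $V=\R^I/E_I$, and let $\Lambda$ and $v_i$ be the images in $V$ of $\Lambda_I$ and of the standard basis vectors. For $J\subseteq I$, let $j(J)$ be the codimension in $V$ of the span of the $v_i$, $i\notin J$. By minimality and Lemma~\ref{round}(ii),
\begin{equation}
\label{spread}
\tau|J|\ge\cost(G_I)-\cost(G_{I\setminus J})+Kj(J).
\end{equation}

Let $p\in\R^I$ be non-negative, and order $I$ so that $p_i$ is non-decreasing. Let $s_i$ be the order of $g_i$ modulo the subgroup generated by the preceding terms. Let $B$ be the set of $i$ such that $v_i$ is not in the span of the preceding vectors. This defines a frame. If $J$ is a final segment of $I$, then $|B\cap J|=j(J)$. By (\ref{psi}), (\ref{super}) and (\ref{spread}),
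$$\sum_{i\in B\cap J}\psi(s_i)\le Kj(J)+\sum_{i\in J}\left(\psi(s_i)-\psi(1)\right)\le\tau|J|.$$
Since $p$ is a non-negative combination of indicators of final segments, we get $\sum_{i\in B}p_i\psi(s_i)\le\tau\sum_{i\in I} p_i$. There are finitely many frames. So the minimax theorem provides a probability distribution $(\mu_B)$ with $\sum_{B\ni i}\mu_B\psi(s_i(B))\le\tau$ for all $i$. By Lemma~\ref{average},
$$\Lambda_I+E_I+[0,\tau]^I=\R^I.$$
Hence, for any $b\in\Z^I$, the set $b+\Lambda_I+E_I$ contains a point $u$ of $[\frac{1-\tau}2,\frac{1+\tau}2]^I$. By Lemma~\ref{round}(i), some $x\in b+\Lambda_I$ is within $1+\delta/2$ of $u$. As $1-\tau>\delta$, the coordinates of $x$ are integers in $(-1,2)$. So $x\in\{0,1\}^I$ and $\sum x_ig_i=\sum b_ig_i$. The subsequence indexed by $I$ is therefore complete, as claimed. In particular, $(1-\delta)(\gamma(G)-1)\le\Delta(G)$.

Next, let $S$ be a sequence over $G$ with no non-empty zero-sum subsequence. We show by induction on $|G|$ that $(1-\delta)|S|\le\Delta(G)+2\log|G|$. By the claim, we may assume that $S$ has a complete subsequence. Take a minimal one, $T$, and let $H\ne0$ be the subgroup it generates. Applying the claim in $H$ to $T$ with one term removed, we get
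$$(1-\delta)|T|\le\Delta(H)+1\le\Delta(H)+2\log|H|.$$
Since $T$ is complete, the other terms of $S$ have no non-empty subsequence with sum in $H$. The induction hypothesis for $G/H$ and (\ref{super}) give the desired inequality.

Altogether, the left side in Theorem~\ref{master} is at most $\Delta(G)+2\log|G|+1$. This is at most $\Delta(G)+4\log|G|$, and $4\le2K\delta^{-2}$.
\end{proof}

Theorems \ref{range} and \ref{second order} now come down to choosing $\eps$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{second order}]
By convexity and (\ref{psi}), $\psi(s)-\psi(1)\le(1+\eps)n\log s/\log n$ for $1\le s\le n$. For large $n$, take $\delta=(\log n)^{-2}$ and $1/\eps=\log n-6\log\log n$. Then $K\delta^{-2}=\eps n/(\log n)^2$, and Theorem~\ref{master} gives
$$\max\left(\D(G),\gamma(G)\right)\le\left(1+\frac1{\log n}+O\left(\frac{\log\log n}{(\log n)^2}\right)\right)\frac{n\log|G|}{\log n},$$
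with an absolute implied constant. Bounded $n$ are covered by (\ref{classical}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $G=L\oplus C^r_n$. By (\ref{classical}), $\D(G)\ge\D^*(L)+r(n-1)$. This gives the lower bound, and shows that the condition is necessary. For the upper bound, fix $\eps=\delta\in(0,1)$. Since $\log|G|\le\D^*(L)+r\log n$, Theorem~\ref{master} and (\ref{psi}) give
$$(1-\eps)\D(G)\le(1+\eps)rn+21K\eps^{-2}\left(\D^*(L)+r\log n\right).$$
Here $K$ depends on $\eps$ only. If $\D^*(L)=o(rn)$, the last term is $o(rn)$, and we let $\eps$ tend to $0$.
\end{proof}

We end with two complements. The first one concerns groups in which the largest invariant factors need not dominate.

\begin{theorem}
\label{factor e}
If $G$ has rank $\ell$ and $\D^*(G)/\ell$ tends to infinity, then
$$\D(G)\le(e+o(1))\,\D^*(G).$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{factor e}]
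By concavity, $\log|G|\le\ell\log(1+\D^*(G)/\ell)=o(\D^*(G))$. Apply Theorem~\ref{master} and (\ref{psi}) with $\eps=1$, so that $K=e$, and with $\delta$ arbitrarily small.
\end{proof}

The second one shows that, in the bound (\ref{order bound}) for $\gamma(G)$, the numerator $1+o(1)$ cannot be replaced by a constant smaller than $\log2$.

\begin{theorem}
\label{sharp}
Let $n\ge4$ be even and let $G=C_{n/2}^{\ell-1}\oplus C_n$. Then
$$\gamma(G)>\ell(n-2)=(n-2)\,\frac{\log|G|-\log2}{\log n-\log2}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $(e_1,\dots,e_\ell)$ be a basis of $C^\ell_n$. We view $G$ as the quotient of $C_n^\ell$ by the elements $\frac n2(e_i-e_1)$, and call $g_i$ the image of $e_i$. The element $h=\frac n2g_i$ is non-zero and independent of $i$. Take $n-2$ copies of each $g_i$, and consider a non-empty subsequence, involving exactly the $g_i$ with $i\in J$.

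Both $-\sum_{i\in J}g_i$ and $h-\sum_{i\in J}g_i$ lie in the subgroup it generates. If $\sum_{i\in J}x_ig_i$ equals one of them, with $0\le x_i\le n-2$, then $x_i\equiv-1$ modulo $n/2$. This forces $x_i=n/2-1$ for all $i\in J$. So at most one of these two elements is a subsequence sum, and the subsequence is not complete.
\end{proof}

\end{document}
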